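# A critical Lévy index for escapes in the birhythmic van der Pol system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mean escape times between the limit cycles of the birhythmic van der Pol oscillator driven by symmetric Lévy noise of index $a$ and intensity $D$. The mean escape time from the outer cycle is infinite whenever $a\le 6/7$, however weak the noise, and for $a<6/7$ the system is transient. Above the threshold the mean is asymptotic to $(K_3D)^{-1}\exp[S(D)/(a-6/7)]$ as $D\to0$, uniformly down to the threshold, with explicit $K_3$ and $S$. At fixed $D$ the same function $S$ governs an essential singularity at $a=6/7$. All results are proved for the full oscillator, without averaging.

## I. Introduction

Lévy noise models forcing that is dominated by rare, large impulses. In an overdamped potential well it replaces the Arrhenius law by a power law, because one jump is enough to cross the barrier [1,2]. Self-sustained oscillators are harder to treat, since their attractors are limit cycles and there is no potential.

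Yamapi, Mbakob Yonkeu, Filatrella and Kurths [3] simulated the birhythmic van der Pol oscillator under Lévy noise. They compared its mean escape times with the overdamped law $\mathcal C_a/D^{\mu_a}$ of Ref. [1]. They concluded that the escapes resemble those in an ordinary potential, with the largest differences near $a=2$, and they left open the calculation of a quasi-potential for Lévy noise.

On the rigorous side, Högele and Pavlyukevich obtained the weak noise exit law from a bounded neighbourhood of an attractor [4], and the convergence in distribution of the switching between attractors to a Markov chain [5]. These results do not determine the mean escape time from the outer cycle. Its basin is unbounded, and the mean can be dominated by excursions too rare to affect the limiting distribution.

In this work we show that such excursions do dominate in a whole range of indices. A large impulse throws the oscillator into a region of very strong damping, where it creeps back as if it moved in the shallow potential $|y|^{8/7}$. This has three consequences.

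1. There is a critical index $a_c=6/7$. We classify recurrence for all $a$ and $D$, including the threshold itself, and find exactly which moments of the escape time are finite above it.
2. At every fixed $D$, the mean escape time diverges as $\exp[(S(D)+o(1))/(a-a_c)]$.
3. For weak noise we obtain the mean with its exact prefactor, uniformly as $a\downarrow a_c$.

The first statement has one-dimensional precedents. Dybiec, Sokolov and Chechkin [6] found that Lévy flights in a potential $|y|^c$ have a stationary state only for $c>2-a$. Recurrence criteria based on power Lyapunov functions are due to Sandrić [7] and to Georgiou, Menshikov, Petritis and Wade [8], who also classify passage-time moments for tail exponents in $(1,2)$. We borrow their method. The constants $K_i$ below and the decomposition into large and small jumps come from Refs. [2,4,5]. Expansions in a ladder of powers were used for steep wells in Ref. [9]. The reduction of the oscillator to a shallow well, its threshold, and the laws in statements 2 and 3 are, to our knowledge, new.

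The paper is organized as follows. Section II describes the system and the noise, and analyses the motion far from the cycles. Section III states and proves the results on escape times. Section IV concludes.

## II. The stochastic birhythmic system and the Lévy process

### A. The birhythmic van der Pol system

The model is
$$\ddot x-\mu(1-x^2+\alpha x^4-\beta x^6)\dot x+x=\dot L_t,\qquad \mu,\alpha,\beta>0 .$$
Put $F(x)=-\mu(x-x^3/3+\alpha x^5/5-\beta x^7/7)$ and $y=\dot x+F(x)$. The state $Z_t=(x_t,y_t)$ obeys
$$dx=(y-F(x))\,dt,\qquad dy=-x\,dt+dL_t. \tag{1}$$
The odd polynomial $F$ has degree $n=7$ and leading coefficient $\kappa=\mu\beta/7$. We set
$$\gamma=1/n,\qquad a_c=1-\gamma=6/7,\qquad b=\kappa^{-\gamma}.$$

In the birhythmic regime the noiseless flow has three nested cycles $\mathcal O_1,\mathcal O_2,\mathcal O_3$ around the origin. Let $\Omega_1$ and $\Omega_3$ be the open interior and exterior of the unstable cycle $\mathcal O_2$. Birhythmicity means the following.

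**(B)** The cycles $\mathcal O_1$ and $\mathcal O_3$ are asymptotically stable, with basins $\Omega_1\setminus\{0\}$ and $\Omega_3$.

An escape is a crossing of the unstable cycle, so the escape times are $T_i=\inf\{t\ge0:Z_t\notin\Omega_i\}$. Only Theorem 3 uses (B). Elsewhere $\mathcal O_2$ may be any simple closed curve around the origin.

### B. The Lévy process

The noise satisfies $\mathbb E e^{i\omega L_t}=e^{-Dt|\omega|^a}$ with $0<a<2$. Its jumps have intensity $D\nu$, where
$$\nu(dw)=c_a|w|^{-1-a}dw,\qquad c_a=\Gamma(1+a)\sin(\pi a/2)/\pi .$$
Throughout, $a$ ranges over a compact subset of $(0,2)$ and $D$ over a bounded set. The constants $C,c>0$ are uniform over these ranges unless $a$ and $D$ are being held fixed.

The density $g$ of $L_1$ and the running maximum satisfy
$$\big|g(w)-Dc_a|w|^{-1-a}\big|\le CD|w|^{-1-a}\min(1,|w|^{-a}),\qquad \mathbb P\big(\sup_{s\le t}|L_s|>r\big)\le CDt\,r^{-a}. \tag{2}$$
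For the first bound, rotate the contour in $g(w)=\pi^{-1}\mathrm{Re}\int_0^\infty e^{i\omega|w|-D\omega^a}d\omega$ to $\arg\omega=\pi/4$, and expand $e^{-D\omega^a}$ to orders zero and one. The second bound follows by scaling and Lévy's maximal inequality.

For $-1<p<a$ let $\psi_p(w)=(|w|^p-1)/p$, with $\psi_0(w)=\log|w|$. The Fourier transform of $|w|^p$ [10] gives the standard formula
$$Q_a(p):=\int_0^\infty[\psi_p(1+w)+\psi_p(1-w)]\,\nu(dw)=\frac{2}{\pi p}\Gamma(1+p)\Gamma(a-p)\sin\frac{\pi p}{2}\cos\frac{\pi(a-p)}2 . \tag{3}$$
Since $\psi_p$ increases with $p$, the function $Q_a$ is strictly increasing. It vanishes at $p=a-1$, has a simple pole at $p=a$, and satisfies $Q_a(0)=\Gamma(a)\cos(\pi a/2)$.

### C. The motion far from the cycles

Write $\langle y\rangle=\max(1,|y|)$, $L^*=\sup_{t\le1}|L_t|$ and $I=\int_0^1x_t\,dt$, so that $y_1=y_0+L_1-I$. The first lemma shows that $x$ is slaved to $y$, whatever its initial value.

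**Lemma 1.** *The solution of (1) is global, and for every initial state the following hold.*

*(a) For $0<t\le1$, $|x_t|\le C[t^{-1/(n-1)}+(\langle y_0\rangle+L^*)^\gamma]$. Hence $\int_0^1|x_t|dt\le C(\langle y_0\rangle+L^*)^\gamma$.*

*(b) If $|y_0|\ge\max(1,L^*)$, then $\big|I-b\,\mathrm{sgn}(y_0)|y_0|^\gamma\big|\le C(1+L^*|y_0|^{-a_c})$.*

*Proof.* (a) Let $Y$ be the supremum of $\langle y_t\rangle$ over an interval $[0,t']\subset[0,1]$ on which the solution exists. When $|x|\ge CY^\gamma$ we have $d|x|/dt\le-\kappa|x|^n/2$. Comparison gives $|x_t|\le C(t^{-1/(n-1)}+Y^\gamma)$, which is integrable in $t$. Thus $Y\le\langle y_0\rangle+L^*+CY^\gamma$, so $Y\le C(\langle y_0\rangle+L^*)$. This also excludes explosion.

(b) By symmetry take $y_0>0$. Put $\xi=by_0^\gamma$ and $e=|x-\xi|$. By (a), $|y_t-y_0|\le L^*+C\xi$. Since $n$ is odd, $x^n-\xi^n$ has the sign of $x-\xi$ and modulus at least $c\,e(e+\xi)^{n-1}$. Also $|F(x)-\kappa x^n|\le C(e+\xi)^{n-1}$. Therefore, almost everywhere,
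$$\dot e\le(C-ce)(e+\xi)^{n-1}+L^* .$$
Dividing by $(e+\xi)^{n-1}$ and integrating gives
$$c\int_0^1e\,dt\le C+\int_0^\infty(r+\xi)^{1-n}dr+L^*\xi^{1-n}.\qquad\square$$

We use the nonnegative test functions
$$\varphi_p(y)=\psi_p(\langle y\rangle)=\int_1^{\langle y\rangle}s^{p-1}ds,\qquad -\tfrac14\min(a,1)\le p<a .$$
For a function $V$ of $y$ and a state $z=(x,y)$, put $\mathcal DV(z)=\mathbb E_zV(y_1)-V(y)$.

If $|y|\le R$, Lemma 1(a) and (2) give $\mathbb P_z(\sup_{t\le1}|y_t|>s)\le CDs^{-a}$ for $s\ge r_0(R)$. Consequently
$$\mathbb E_z\sup_{t\le1}\varphi_p(y_t)\le\varphi_p(r)+\frac{CD\,r^{p-a}}{a-p}\qquad(|y|\le R,\ r\ge r_0(R)). \tag{4}$$

**Lemma 2.** *There is $\eta\in(0,1/10)$ such that, for large $|y|$ and uniformly in $x,a,D,p$,*
$$\mathcal D\varphi_p=-b|y|^{p-a_c}+DQ_a(p)|y|^{p-a}+O\big(|y|^{p-\min(a,a_c)-\eta}\big). \tag{5}$$

*Proof.* Take $y>0$. We first treat the noise alone. By symmetry,
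$$\mathbb E\varphi_p(y+L_1)-\varphi_p(y)=\int_0^\infty[\varphi_p(y+w)+\varphi_p(y-w)-2\varphi_p(y)]\,g(w)\,dw .$$
Replacing $\varphi_p$ by $\psi_p$ costs $O(y^{-1-a})$, because they differ only on $(-1,1)$ and $\int_0^1|\psi_p|=1/(1+p)$. The bracket then becomes $y^p\Delta(w/y)$, where $\Delta(s)=\psi_p(1+s)+\psi_p(1-s)$. By (2) and (3) the integral equals
$$DQ_a(p)y^{p-a}+O\Big(y^{p-a-\eta}\int_0^\infty|\Delta(s)|s^{-1-a-\eta}ds\Big).$$
For a fixed small $\eta$ the last integral is bounded uniformly in $p$, even as $p\uparrow a$.

It remains to estimate the mean of $X=\varphi_p(y+L_1-I)-\varphi_p(y+L_1)$. Put $\varepsilon=\gamma/4$. On $\{L^*\le y^2\}$, Lemma 1(a) gives $|I|\le\iota:=Cy^{2\gamma}$. We distinguish four cases.

*(i) $L^*\le y^{1-\varepsilon}$.* This event has probability $1-O(y^{-a/2})$. On it, Lemma 1(b) and the mean value theorem give $X=-by^{p-a_c}(1+O(y^{-\varepsilon}))$.

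*(ii) $y^{1-\varepsilon}<L^*\le y^2$ and $|L_1|\le y/2$.* Here $|X|\le C\iota y^{p-1}$. The contribution is $O(y^{p-a-(1-2\gamma-a\varepsilon)})$.

*(iii) $L^*\le y^2$ and $|L_1|>y/2$.* Here $|X|\le\int_{-\iota}^{\iota}|\varphi_p'(y+L_1+s)|ds$. Use $g(w)\le C|w|^{-1-a}$ and split the integral over $w$ at $|w|=4y$. The contribution is at most
$$C\iota\,[y^{-1-a}\varphi_p(6y)+y^{p-1-a}]=O(y^{p-a-(3/4-2\gamma)}\log y).$$

*(iv) $L^*>y^2$.* Now $|I|\le C(L^*)^\gamma$. For $p\le1$ we have $|X|\le2\varphi_p(1+|I|)$, and for $p>1$ we have $|X|\le C|I|(L^*)^{p-1}$. Thus $|X|\le C(L^*)^q\log L^*$ with $q=\max(0,\gamma p,p-a_c)$. By (2) the contribution is $O(y^{2(q-a)}\log y)$. For each of the three values of $q$ one has $2(q-a)\le p-a-\min(3a/4,2a_c)$.

Since $\gamma\le1/3$, every error gains a fixed power of $y$. $\square$

## III. Global stability analysis

### A. Statement of the problem and results

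A single jump longer than the diameter of $\Omega_1$ forces an exit from it, so $\mathbb E_zT_1\le C/D$. Escape from the outer cycle is different, because a long jump carries the state away from the target. Its outcome depends on the competition between the two terms in (5). Define
$$D_c=\frac b{Q_{a_c}(0)}=\frac{(7/\mu\beta)^{1/7}}{\Gamma(6/7)\sin(\pi/14)} .$$

**Theorem 1.** *Let $z\in\Omega_3$ and $D>0$.*

*(i) If $a>a_c$ and $s>0$, then $\mathbb E_zT_3^s<\infty$ if and only if $s<a/a_c$.*

*(ii) If $a=a_c$ and $D\le D_c$, then $T_3<\infty$ almost surely, but $\mathbb E_zT_3=\infty$.*

*(iii) If $a<a_c$, or if $a=a_c$ and $D>D_c$, then $|y_t|\to\infty$ almost surely and $\mathbb P_z(T_3=\infty)>0$.*

In particular, the mean is finite exactly for $a>6/7$, and the variance exactly for $a>12/7$.

Let $\theta(D)\in(-\gamma,a_c)$ be the unique solution of $DQ_{a_c}(\theta)=b$, and define the effective barrier
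$$S(D)=\int_{\theta(D)}^{a_c}\log\frac{DQ_{a_c}(p)}{b}\,dp . \tag{6}$$

**Theorem 2.** *For every $D>0$ and $z\in\Omega_3$,*
$$\lim_{a\downarrow a_c}(a-a_c)\log\mathbb E_zT_3=S(D).$$

Let $\pi_i$ be the time-average measure on $\mathcal O_i$, and put
$$K_i=\int\nu\{w:z+(0,w)\notin\Omega_i\}\,\pi_i(dz),\qquad i=1,3. \tag{7}$$
These constants are positive and continuous in $a$.

**Theorem 3.** *Assume (B) and fix $a_1\in(a_c,2)$. As $D\to0$,*
$$\mathbb E_zT_3=\frac{1+o(1)}{K_3D}\exp\frac{S(D)}{a-a_c}, \tag{8}$$
*uniformly for $a\in(a_c,a_1]$ and $z$ in compact subsets of $\Omega_3$. Also $\mathbb E_zT_1=(1+o(1))/(K_1D)$, uniformly for $a$ in compact subsets of $(0,2)$ and $z$ in compact subsets of $\Omega_1\setminus\{0\}$.*

The formula for $T_1$ is the mean-value form of the law of Ref. [4], and is included for comparison.

### B. Escape times from the periodic attractors

Write $T=T_3$, and let $k$ denote integer times. We call $\{|y|\le R\}$, with $x$ unrestricted, a strip.

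**Lemma 3.** *For every $R$ there is $C$ such that, for all $z$ and all nondecreasing $h\ge0$,*
$$\sum_{k\ge0}h(k)\,\mathbb P_z(k<T,\ |y_k|\le R)\le\frac CD\,\mathbb E_z[h(T);\,T<\infty]. \tag{9}$$

*Proof.* It suffices to find an integer $t_0$ such that $\mathbb P_z(T\le t_0)\ge cD$ throughout the strip. The Markov property then bounds the $k$th probability in (9) by $(cD)^{-1}\mathbb P_z(k<T\le k+t_0)$, and we sum over $k$.

Choose a square $(-r,r)^2\subset\Omega_1$, and let $\mathcal E=\{\sup_{t\le t_0}|L_t|\le1\}$. We have $\mathbb P(\mathcal E)\ge c$, as one sees by suppressing the jumps above a small size and applying Kolmogorov's inequality to the rest.

On $\mathcal E$, Lemma 1(a) bounds $Z_1$ in terms of $R$ alone. Suppose $x\ge r/2$ throughout $[1,t_0-1]$. Since $F$ is bounded below on $[0,\infty)$, we get $\dot x\le C-r(t-1)/2$ there, which is impossible for large $t_0$. The same holds with the signs reversed. So $x$ visits $(-r/2,r/2)$ during this interval.

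On $\mathcal E$ the state, and hence $\dot x$, is bounded on $[1,t_0]$. Thus $x$ spends a time at least $c$ in $(-r,r)$. During that time, jumps into the square occur at rate at least $cD$. The compensation formula gives
$$\mathbb P_z(T\le t_0)\ge cD\,\mathbb P_z(\mathcal E,\,T>t_0)\ge cD\,[\mathbb P(\mathcal E)-\mathbb P_z(T\le t_0)],$$
which yields the claim. $\square$

Applying the compensation formula up to the exit from a small ball around $z\in\Omega_3$ also gives, for large $r$,
$$\mathbb P_z(r\le|y_t|\le2r\text{ for some }t<T)\ge c(z)\,D\,r^{-a}. \tag{10}$$

*Proof of Theorem 1.* Here $a$ and $D$ are fixed.

**Finite moments.** We use the moment method of Ref. [11]. Let $a_c<p<a$, $s=p/a_c$ and $V=\langle y\rangle^p=1+p\varphi_p$. By (5), $\mathcal DV\le-cV^{1-1/s}$ outside a strip. Hence, for some $\varepsilon>0$,
$$(\mathbb E_zV(y_1))^{1/s}\le V(y)^{1/s}-\varepsilon$$
outside that strip.

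The map $v\mapsto(v^{1/s}+t)^s$ is increasing and concave. By Jensen's inequality, $(V(y_k)^{1/s}+\varepsilon k)^s$ has nonpositive conditional increments outside the strip. Inside, they are at most $C(1+k)^{s-1}$, by (4). Stop at $N_\ell=\lceil T\rceil\wedge\ell$ and use (9) with $h(k)=(1+k\wedge\ell)^{s-1}$. This gives
$$\varepsilon^s\,\mathbb E_zN_\ell^s\le V(y)+C\,\mathbb E_z(1+N_\ell)^{s-1}.$$
By Hölder's inequality $\mathbb E_zN_\ell^s$ is bounded in $\ell$. Thus $\mathbb E_zT^s<\infty$ for $1<s<a/a_c$, and hence for all smaller $s$.

**Infinite moments.** Let $a\ge a_c$. Start from $r\le|y_0|\le2r$, and put $t=c_1r^{a_c}$ with $c_1$ small. By (2), $\sup_{s\le t}|L_s|\le r/8$ with probability at least $1/2$.

On this event, apply Lemma 1(a) to successive unit intervals. As long as $|y|\le3r$, the accumulated drift is at most $C(1+t)r^\gamma$, which is below $r/4$ for large $r$. So $|y|\ge r/2$ up to time $t$. Together with (10), this gives $\mathbb P_z(T>t)\ge ct^{-a/a_c}$ for large $t$. This proves (i) and the divergence of the mean in (ii).

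**Recurrence at the threshold.** Let $a=a_c$ and $D\le D_c$. Then $DQ_a(0)\le b$ and $DQ_a(-\eta/2)<b$. For $V=\varphi_0+\varphi_{-\eta/2}$, formula (5) gives
$$\mathcal DV\le|y|^{-a_c}\big(-c|y|^{-\eta/2}+C|y|^{-\eta}\big)\le0$$
outside a strip. Started at any integer time and stopped on entering the strip, $V(y_k)$ is a nonnegative supermartingale, so it converges. Hence $|y_k|\to\infty$ has probability zero. But (9) with $h=1$, applied to every strip, shows that $|y_k|\to\infty$ almost surely on $\{T=\infty\}$. This proves (ii).

**Transience.** Choose $p<0$ close to zero, such that $Q_a(p)>0$ if $a<a_c$, and $DQ_a(p)>b$ if $a=a_c$ and $D>D_c$. By (5), $\mathcal D\langle y\rangle^p=p\,\mathcal D\varphi_p<0$ for large $|y|$. For large $R$ and $|y_0|>R$, the sequence $y_k$ therefore enters $[-R,R]$ with probability at most $(|y_0|/R)^p$.

Given $r$, take $R$ so large that a path started in $|y|\le r$ stays in $|y|\le R$ for unit time with probability at least $1/2$. Then
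$$\mathbb P_z(|y_t|\le r\text{ for some }t)\le2(|y_0|/R)^p ,$$
which tends to zero as $|y_0|\to\infty$, uniformly in $x_0$. Since $L$ has arbitrarily large jumps, $\sup_t|y_t|=\infty$ almost surely. The strong Markov property now gives $|y_t|\to\infty$. With (10) it also gives $\mathbb P_z(T=\infty)>0$. $\square$

The next lemma turns drift estimates into bounds on the mean.

**Lemma 4.** *Let $a>a_c$, and let $V$ be a linear combination of functions $\varphi_p$ with $p\le a_c$.*

*(a) Suppose $V\ge0$, $\mathcal DV\le-1$ for $|y|>R$, and $\mathcal DV\le B$ for $|y|\le R$, where $B\ge0$. Then $\mathbb E_zT\le V(y)+C_R(1+B)/D$.*

*(b) Let $N=\min\{k:|y_k|\le R\text{ or }k\ge T\}$. If $\mathcal DV\ge-1$ for $|y|>R$, then $1+\mathbb E_zT\ge V(y)-\mathbb E_zV(y_N)$. Moreover, for large $R$, with $C$ independent of $R$,*
$$\mathbb E_z\varphi_p(y_N)\le\varphi_p(R)+CDR^{p-a}/(a-p). \tag{11}$$

*Proof.* For (a), sum the drift up to $\lceil T\rceil\wedge\ell$, use (9) with $h=1$, and let $\ell\to\infty$.

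For (b), summing the drift gives $\mathbb E_zN\ge V(y)-\mathbb E_zV(y_{N\wedge\ell})$, and $\mathbb E_zN\le1+\mathbb E_zT<\infty$. Take $p'\in(a_c,a)$. By (4) and (5), $\mathcal D\varphi_{p'}$ is bounded above, so $\mathbb E_z\varphi_{p'}(y_{N\wedge\ell})$ is bounded in $\ell$. Hence $V(y_{N\wedge\ell})$ is uniformly integrable, and we may let $\ell\to\infty$.

Finally, either $|y_N|\le R$, or $N$ lies within unit time after $T$. Since $Z_T\in\overline{\Omega}_1$, the bound (11) follows from (4). $\square$

### C. The effective barrier

Put $\delta=a-a_c>0$ and $p_j=a_c-j\delta$. Then $p_j-a=p_{j+1}-a_c$. Thus, in (5), the noise term of $\varphi_{p_j}$ has the same power as the drift term of $\varphi_{p_{j+1}}$, and the two can be made to cancel.

For a trial intensity $d>0$ define
$$m_0=1,\qquad m_{j+1}=\frac{d\,Q_a(p_j)}b\,m_j,\qquad \Phi_J=\frac1b\sum_{j=0}^Jm_j\varphi_{p_j}.$$
If $m_0,\dots,m_J>0$, Lemma 2 gives
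$$\mathcal D\Phi_J=-\sum_{j=0}^Jm_j|y|^{-j\delta}\big(1+O(|y|^{-\eta})\big)+\frac Dd\sum_{j=1}^{J+1}m_j|y|^{-j\delta}. \tag{12}$$
The constants here do not depend on $\delta$ or $J$.

*Proof of Theorem 2.* Let $J$ be the first index with $p_J\le a-1$. Then $J<1/\delta$, the coefficients $m_0,\dots,m_J$ are positive, and $m_{J+1}\le0$. Also $p_J>-1/7$, so Lemma 2 applies to every $p_j$ used.

The ratios $m_{j+1}/m_j$ decrease with $j$. Hence $m_*=\max_{j\le J}m_j$ satisfies
$$\delta\log m_*=\delta\sum_{j<J}\log_+\frac{dQ_a(p_j)}b\longrightarrow S(d)\qquad(\delta\downarrow0). \tag{13}$$
Indeed this is a Riemann sum in $v=a-p_j=(j+1)\delta$, with terms bounded by $C+\log_+(1/v)$. For small $\delta$ the maximum is attained at some $j<J$.

*Upper bound.* Take $d>D$. By (12), $\mathcal D\Phi_J\le-1/2$ outside a strip that does not depend on $\delta$. Inside it, $\mathcal D\Phi_J\le Cm_*/\delta^2$, by (4) and $\varphi_{p_j}\le\varphi_{a_c}$. Lemma 4(a) gives $\mathbb E_zT\le Cm_*/\delta^2$.

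*Lower bound.* Take $d<D$. By (12), $\mathcal D\Phi_{J-1}\ge-2$ outside a fixed strip. Apply Lemma 4(b) with $R=\delta^{-2}$ to a state $z'$ with $|y'|\ge2R$. Since $R^{-a}/\delta\to0$, we obtain
$$2(1+\mathbb E_{z'}T)\ge\frac1b\sum_{j<J}m_j\Big[\varphi_{p_j}(2R)-\varphi_{p_j}(R)-\frac{CR^{p_j-a}}\delta\Big]\ge c\sum_{j<J}m_jR^{p_j}\ge\frac{c\,m_*}R .$$
By (10), such a state is reached from $z$ before time $T$ with probability at least $cR^{-a}$.

Powers of $\delta$ do not affect the limit of $\delta\log\mathbb E_zT$. Use (13), and let $d\to D$ in both bounds. $\square$

For the prefactor we need the state of the system just before a large jump. Fix $i\in\{1,3\}$, and let $\Omega^\circ$ be the basin of $\mathcal O_i$. Let $\tau$ be the time of the first jump of size greater than $\rho$. It is exponential with rate $D\lambda$, where $\lambda=\nu(|w|>\rho)$. The next lemma is a variant of the estimates of Ref. [4].

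**Lemma 5.** *Assume (B), and fix $\rho$ small enough. For each compact $\mathcal K\subset\Omega^\circ$ there is a compact $\mathcal K'\subset\Omega_i$ such that, as $D\to0$ and uniformly for $z\in\mathcal K$, the path stays in $\mathcal K'$ before $\tau$ with probability tending to one, and the law of $Z_{\tau-}$ tends to $\pi_i$.*

*Proof.* Choose a compact neighbourhood $U\subset\Omega^\circ$ of $\mathcal O_i$, and a time $t_1$ at which the noiseless flow maps $U$ into its interior. By Gronwall's inequality there is $\varepsilon>0$ with the following property. If the forcing stays below $\varepsilon$ on $[0,t_1]$, a path from $U$ remains in a fixed compact subset of $\Omega_i$ and is in $U$ at time $t_1$.

Take $\rho\le\varepsilon/4$. Before $\tau$, the forcing is $L$ with its jumps above $\rho$ removed. This process is independent of $\tau$, and is a martingale with variance $O(Dt)$. It exceeds $\varepsilon/4$ in modulus within time $t_1$ with probability $O(D)$. Exceeding $\varepsilon$ requires two successive such displacements, and so has probability $O(D^2)$.

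The mean number of blocks of length $t_1$ before $\tau$ is $O(1/D)$. So, with probability $1-O(D)$, none of them fails. The initial passage from $\mathcal K$ to $U$ takes a bounded time and succeeds with probability tending to one. This proves the first claim.

For a bounded continuous function, noiseless time averages over $[0,\ell]$ converge to its $\pi_i$-mean as $\ell\to\infty$, uniformly on $U$. For a fixed multiple $\ell$ of $t_1$, the noisy block averages approach the noiseless ones as $D\to0$. The density of $\tau$ varies by a factor $1+O(D\ell)$ within a block. Letting $D\to0$ and then $\ell\to\infty$ proves the second claim. $\square$

*Proof of Theorem 3.* We first treat $T=T_3$. Take
$$d=D,\qquad J=\lfloor\eta/\delta\rfloor,\qquad \Phi=\Phi_J,\qquad M=\sum_{j\le J}m_j .$$
All $p_j$ with $j\le J$ lie in $[a_c-\eta,a_c]$, and $m_0,\dots,m_J>0$. Since $a-p_j\le\eta$ for $j<J$ and $a-p_J>\eta$, formula (3) gives
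$$\sum_{j\le J}\frac{Dm_j}{a-p_j}\le CM,\qquad |m_{J+1}|\le CDM. \tag{14}$$

**Step 1: a global bound.** In (12) the terms $1\le j\le J$ cancel up to their errors, leaving $\mathcal D\Phi=-1+O(M|y|^{-\eta})$. Put $\chi=\varphi_{a_c-\eta}$. For small $D$, formula (5) gives $\mathcal D\chi\le-(b/2)|y|^{-\eta}$ outside a fixed strip. Hence, for a large constant $A$,
$$\mathcal D(\Phi+AM\chi)\le-1\le\mathcal D(\Phi-AM\chi)$$
outside that strip.

Apply both parts of Lemma 4. The terms coming from (4) and (11) are $O(M)$, by (14). It follows that
$$u(z):=\frac DM\,[\mathbb E_zT-\Phi(y)]\qquad\text{satisfies}\qquad|u(z)|\le C(1+D\chi(y)) \tag{15}$$
on the whole plane. On bounded sets, $D\Phi/M=O(D)$.

**Step 2: a renewal equation.** We show that $u-1/K_3\to0$ locally uniformly in $\Omega_3$. By compactness it suffices to consider sequences along which $D\to0$ and $a$ converges in $[a_c,a_1]$.

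Take $\rho$ as in Lemma 5 and smaller than the distance between the cycles. For $z\in\mathcal K$, let $\sigma$ be the minimum of $\tau$ and the exit time from $\mathcal K'$. Then $\sigma\le T$, and
$$u(z)=\frac DM\big[\mathbb E_z\sigma+\mathbb E_z\Phi(y_\sigma)-\Phi(y)\big]+\mathbb E_zu(Z_\sigma). \tag{16}$$
The compensation formula gives $D\lambda\,\mathbb E_z\sigma=\mathbb P_z(\sigma=\tau)$, which tends to one.

For bounded $y$ and $p\in[a_c-\eta,a_c]$, both $\int_{|w|>\rho}\varphi_p(y+w)\nu(dw)$ and $Q_a(p)$ equal $2c_a/[p(a-p)]+O(1)$. Therefore
$$D\int_{|w|>\rho}\Phi(y+w)\,\nu(dw)=\sum_{j=1}^{J+1}m_j+O(DM)=M-1+O(DM).$$
On $\{\sigma<\tau\}$, $y_\sigma$ is bounded. The compensation formula then gives
$$\mathbb E_z\Phi(y_\sigma)=(M-1+O(DM))\,\mathbb E_z\sigma+O(M).$$
So the first term on the right of (16) tends to $1/\lambda$.

By Lemma 5, $Z_\sigma$ converges in law to a $\pi_3$-distributed point displaced vertically by an independent jump with law $\lambda^{-1}\nu|_{\{|w|>\rho\}}$. This limit puts no mass on $\mathcal O_2\cup\{0\}$, because a vertical line meets a periodic orbit in finitely many points. It puts mass $K_3/\lambda$ outside $\Omega_3$, where $u=O(D)$.

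Moreover, $\mathbb E_z\chi(y_\sigma)$ is bounded. By (15), landings outside a sufficiently large compact subset of $\mathbb R^2\setminus(\mathcal O_2\cup\{0\})$ therefore contribute arbitrarily little to (16).

Let $\bar u=\sup_{\mathcal K}\limsup\sup_{z\in\mathcal K}u(z)$, which is finite by (15). Equation (16) yields
$$\bar u\le\frac1\lambda+\Big(1-\frac{K_3}\lambda\Big)\bar u ,$$
so $\bar u\le1/K_3$. The reverse inequality for the lower limit follows in the same way. Thus
$$\mathbb E_zT_3=(1+o(1))\,M/(K_3D).$$
For $T_1$ the same argument applies with $\Phi=0$ and $M=1$, the bound $\mathbb E_zT_1\le C/D$ taking the place of Step 1.

**Step 3: evaluation of $M$.** The function $G(v)=vQ_{a_c}(a_c-v)/b$ is smooth and positive on $[0,2\eta]$. The number $v_*=a_c-\theta(D)$ solves $v_*=DG(v_*)$. Differentiating (6) gives $S'(D)=v_*/D$, and $S(0+)=0$. In particular,
$$S(D)=G(0)D+O(D^2). \tag{17}$$
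If $\delta\ge\eta/4$, both $\log M$ and $S(D)/\delta$ are $O(D)$, and we are done.

Otherwise, let $X$ take the value $j\delta$ with probability $m_j/M$, for $0\le j\le J$. Since $vQ_a(a-v)$ is smooth in $(a,v)$, the recursion reads
$$j\delta\,m_j=D\,[G((j-1)\delta)+O(\delta)]\,m_{j-1}.$$
For small $D$ and $j\ge J/2$ we have $m_j/m_{j-1}\le1/2$. Hence $m_J/M\le2^{-\lfloor J/2\rfloor}=O(\delta)$. Summing the recursion against a bounded Lipschitz function $f$ gives
$$\mathbb E\big[(X-DG(X))f(X)\big]=O(D\delta).$$
We also have
$$X-DG(X)=(1-DG'(v_*))(X-v_*)+O(D(X-v_*)^2).$$
The choice $f(X)=X-v_*$ gives $\mathbb E(X-v_*)^2=O(D\delta)$. The choice $f=1$ then gives $\mathbb EX=v_*+O(D\delta)$.

Since $m_j$ is proportional to $D^j$ and $J$ does not depend on $D$,
$$\partial_D\log M=\frac{\mathbb EX}{D\delta}=\frac{S'(D)}\delta+O(1).$$
Integrating from $D=0$, where $M=1$, gives $\log M=S(D)/\delta+O(D)$ uniformly in $\delta$. This proves (8). $\square$

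### D. Prefactors and residence times

For fixed $a>6/7$, the exponential in (8) tends to one. The weak noise exponent in the power law used in Ref. [3] is therefore exactly $\mu_a=1$, and the prefactors are $1/K_1$ and $1/K_3$.

These prefactors have closed forms when the nonlinearity is weak. Suppose that $5\beta A^6/64-\alpha A^4/8+A^2/4=1$ has simple positive roots $A_1<A_2<A_3$. As $\mu\to0$ the cycles tend to uniformly traversed circles with these radii. Averaging over the phase in (7) replaces $\nu$ by the isotropic planar measure $(c_a/\pi)|w|^{-2-a}d^2w$.

For $r>A$, the mean of $|re^{i\phi}-A|^{-2-a}$ over $\phi$ is $r^{-2-a}\,{}_2F_1(1+\frac a2,1+\frac a2;1;A^2/r^2)$. For $r<A$ the two radii are exchanged. Integrating term by term over $r>A_2$ and $r<A_2$, respectively, gives
$$K_1\to\frac{2c_a}{aA_2^a}\,{}_2F_1\Big(\frac a2,1+\frac a2;1;\frac{A_1^2}{A_2^2}\Big),\qquad K_3\to\frac{c_aA_2^2}{A_3^{2+a}}\,{}_2F_1\Big(1+\frac a2,1+\frac a2;2;\frac{A_2^2}{A_3^2}\Big).$$
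Here the limit $D\to0$ is taken first.

Ref. [3] compares the attractors through the residence times $R_i=\mathbb ET_i/(\mathbb ET_1+\mathbb ET_3)$. Theorem 1 gives $R_1=0$ for $a\le6/7$. Above the threshold, Theorem 3 gives
$$\frac{R_1}{R_3}=(1+o(1))\,\frac{K_3}{K_1}\exp\Big(-\frac{S(D)}{a-6/7}\Big).$$
By (17), the exponential matters in a window of width of order $G(0)D$ above $6/7$, where
$$G(0)=\frac{2\,\Gamma(6/7)\sin(3\pi/7)}{\pi b}.$$
For the parameters $\mu=0.01$, $\beta=0.003$ of Ref. [3], the formulas give $G(0)\approx0.117$ and $D_c\approx23.8$.

The finite outer escape times tabulated in Ref. [3] for $a\le0.75$ therefore cannot approximate $\mathbb ET_3$, which is infinite. The excursions responsible are rare, and a finite sample can miss them. The averaged amplitude equation considered there does not contain them either. Its drift, of order $-A^7$, brings any amplitude back in bounded time, whereas the drift in (5) needs a time of order $|y|^{6/7}$.

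## IV. Conclusion

The analogy between the birhythmic oscillator and an ordinary bistable potential holds for weak noise at a fixed Lévy index above $6/7$, where both mean escape times are asymptotic to $1/(K_iD)$. It fails at $a=6/7$. The mean escape time from the outer cycle diverges there with an essential singularity, and below this index the oscillator eventually leaves both cycles for good. Near the threshold the mean has an Arrhenius form, with the explicit barrier (6) and with $a-6/7$ in the role of the temperature.

Lemmas 1–3 and Theorem 1 use only that $F$ is an odd polynomial of degree $n\ge3$ with positive leading coefficient. They therefore hold for all such Liénard oscillators, with $a_c=1-1/n$ and $D_c=b/Q_{a_c}(0)$. For the classical van der Pol oscillator the critical index is $2/3$. Our estimates are not uniform as $a\to2$, and we do not treat the crossover to Gaussian noise.

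## References

[1] A. V. Chechkin, O. Yu. Sliusarenko, R. Metzler and J. Klafter, Phys. Rev. E **75**, 041101 (2007).

[2] P. Imkeller and I. Pavlyukevich, Stochastic Process. Appl. **116**, 611 (2006).

[3] R. Yamapi, R. Mbakob Yonkeu, G. Filatrella and J. Kurths, *Lévy noise induced transitions and enhanced stability in a birhythmic van der Pol system*, Eur. Phys. J. B **92** (2019), arXiv:1912.11244.

[4] M. Högele and I. Pavlyukevich, *The exit problem from the neighborhood of a global attractor for heavy-tailed Lévy diffusions*, arXiv:1303.5031.

[5] M. Högele and I. Pavlyukevich, *Metastability of Morse–Smale dynamical systems perturbed by heavy-tailed Lévy type noise*, arXiv:1405.5433.

[6] B. Dybiec, I. M. Sokolov and A. V. Chechkin, *Stationary states in single-well potentials under symmetric Lévy noises*, arXiv:1005.0772.

[7] N. Sandrić, *Long-time behavior of stable-like processes*, arXiv:1212.2325.

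[8] N. Georgiou, M. V. Menshikov, D. Petritis and A. R. Wade, *Markov chains with heavy-tailed increments and asymptotically zero drift*, arXiv:1806.07166.

[9] A. V. Chechkin, V. Yu. Gonchar, J. Klafter, R. Metzler and L. V. Tanatarov, J. Stat. Phys. **115**, 1505 (2004).

[10] I. M. Gel'fand and G. E. Shilov, *Generalized Functions*, Vol. 1 (Academic Press, 1964).

[11] S. Aspandiiarov, R. Iasnogorodski and M. Menshikov, Ann. Probab. **24**, 932 (1996).
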